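\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title{Mean volumes of shadow boundaries and Steenaerts' problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the mean volume of the shadow boundaries of an arbitrary convex body in $\R^n$, for projections of any dimension, and we compare it with the mean volume of the boundaries of the shadows. The ratio of the two means is smallest for balls and largest for polytopes. We determine all the extremal bodies, which solves a problem of Steenaerts. Balls are the only minimizers. The maximizers are the bodies for which two support measures are mutually singular. They are not all polytopes: most convex bodies are maximizers.
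\end{abstract}

\maketitle

\section{Introduction}
Let $K \subset \R^n$, $n \ge 3$, be a convex body, that is a compact convex set with interior points. Let $q \in \{1,\ldots,n-2\}$, let $P$ be a linear subspace of dimension $q+1$ and let $\pi_P$ be the orthogonal projection on $P$. Two sets are attached to this projection. The first is the boundary $\Delta_P$ of the shadow $\pi_P(K)$ in $P$. The second is the shadow boundary
$$\Sigma_P = K \cap \pi_P^{-1}(\Delta_P),$$
which consists of the points of $\partial K$ that have an outer normal in $P$. When $\partial K$ is smooth, $\Sigma_P$ and $\Delta_P$ are the polar variety and the polar image of the projection. When $q=n-2$, $\Sigma_P$ separates the lit side from the dark side of a body placed in a parallel beam of light. We consider the mean values
$$\alpha_q(K)=\int_{G_n^{q+1}} \HH^q(\Delta_P)\, dP, \qquad \beta_q(K)=\int_{G_n^{q+1}} \HH^q(\Sigma_P)\, dP,$$
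where $\HH^q$ is the Hausdorff measure and $dP$ is the invariant probability measure on the Grassmann manifold.

By Kubota's formula, $\alpha_q$ is a multiple of the $q$-th intrinsic volume. The functional $\beta_q$ is harder to handle, because shadow boundaries can be very irregular. Ewald, Larman and Rogers \cite{ELR} and Zalgaller \cite{Zalgaller} proved that $\pi_P$ is injective on $\Sigma_P$ for almost all $P$. McMullen asked whether $\HH^q(\Sigma_P)$ is almost always finite. Positive answers were given by Steenaerts \cite{Steenaerts} for $q=n-2$ and by Jottrand \cite{Jottrand} in general. In the sense of Baire category, on the contrary, most shadow boundaries have infinite measure \cite{GruberSorger,Jottrand}.

For $q=n-2$, the ratio $\beta_q/\alpha_q$ was studied in \cite{Steenaerts}. It equals $1$ for balls, and it takes one and the same value on all polytopes, namely $4/\pi$ in $\R^3$. Steenaerts' problem (see also the survey \cite{Martini}) asks whether these two values are the extreme ones among all convex bodies, and whether they characterize balls and polytopes respectively. We answer these questions for every $n$ and every $q$, without any regularity assumption. Let $b_k$ be the volume of the $k$-dimensional unit ball and let
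$$c_{n,q}=\frac{b_q\, b_{n-1-q}}{b_{n-1}}.$$
We show that every convex body satisfies (Corollary \ref{Bounds})
$$\alpha_q(K) \le \beta_q(K) \le c_{n,q}\, \alpha_q(K),$$
and that:
\begin{itemize}
\item equality holds on the left if and only if $K$ is a ball (Theorem \ref{Min}),
\item equality holds on the right if and only if the support measures $\Theta_{q-1}(K,-)$ and $\Theta_{q+1}(K,-)$ are mutually singular (Theorem \ref{Max}).
\end{itemize}
For $q=n-2$, the last condition says that at almost every point of $\partial K$, at most one principal curvature is non-zero (Corollary \ref{Hyperplanes}). So the characterization of balls is true and that of polytopes is false. In fact most convex bodies are maximizers for all $q$ at once, and among them are strictly convex bodies of class $C^1$ (Corollary \ref{Generic}).

The main point is the description of the equality cases. The first inequality only says that projections decrease measures, and the second is what one expects from semicontinuity of area and approximation by polytopes. But $\beta_q$ is not continuous, so approximation does not identify the extremal bodies. We work instead with an exact formula for $\beta_q(K)$ (Theorem \ref{Formula}). It is an integral over the unit normal bundle, which takes into account all the singular points of $\partial K$.

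Our tools come from earlier work. We use the generalized principal curvatures of Z\"ahle \cite{Zahle}. Mean volumes of polar images of smooth submanifolds were related to curvatures by Langevin and Shifrin \cite{LangevinShifrin}. Integration over the subspaces that contain a normal vector is a standard technique in the theory of absolute curvature measures and flag measures \cite{RotherZahle,HugTurkWeil}. For the minimizers we use an integral identity of the type introduced by Chern \cite{Chern}, and the Aleksandrov-Fenchel-Jessen uniqueness theorem.

We use the following notation:
\begin{itemize}
\item $B^k$ and $S^k$ are the unit ball and the unit sphere of dimension $k$, and $b_k$ and $s_k$ are their volumes,
\item $G_n^k$ and $G_E^k$ are the Grassmann manifolds of $k$-dimensional linear subspaces of $\R^n$ and of a subspace $E$, always with their invariant probability measures,
\item if $W$ is a $q$-dimensional subspace, $\xi_W$ is one of the two unit simple $q$-vectors that represent $W$ (the sign never matters),
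\item if $I=\{i_1<\cdots<i_j\}$, then $e_I=e_{i_1}\wedge\cdots\wedge e_{i_j}$ and $\vert I\vert=j$,
\item $\nabla f$, $\nabla^2 f$ and $\Delta f$ are the gradient, the Hessian and the Laplacian of a function $f$ on $S^{n-1}$,
\item ``cst'' stands for a positive constant that depends only on $n$ and $q$.
\end{itemize}

Section 2 gathers the facts we need on normal bundles and support measures, together with a lemma of linear algebra. Section 3 contains the integral formula and the two inequalities. The extremal bodies are determined in Section 4.

\section{Normal bundles, support measures and means over Grassmannians}

\subsection{The unit normal bundle}
For the results of this subsection and the next one, we refer to \cite{Zahle}, \cite{Hug} and \cite{Schneider}, Sections 2.6 and 4.2.

Let $N=N(K)\subset \R^n\times S^{n-1}$ be the set of pairs $(x,u)$ such that $x\in\partial K$ and $u$ is an outer unit normal to $K$ at $x$. The mapping $(x,u)\mapsto x+u$ is a bi-Lipschitz homeomorphism from $N$ onto the $C^{1,1}$ hypersurface $\partial(K+B^n)$. So $N$ is a closed oriented Lipschitz manifold of dimension $n-1$.

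For $\HH^{n-1}$-almost every $(x,u)\in N$, the tangent cone of $N$ at $(x,u)$ is a linear space $T$ with a positive orthonormal basis of the form
$$\tau_i=(\cos\theta_i\, e_i,\ \sin\theta_i\, e_i), \qquad i=1,\ldots,n-1,$$
where $(u,e_1,\ldots,e_{n-1})$ is a positive orthonormal basis of $\R^n$ and $\theta_i\in[0,\frac{\pi}{2}]$. We call such points of $N$ regular. The numbers $k_i=\tan\theta_i\in[0,\infty]$ are the generalized principal curvatures. At $\HH^{n-1}$-almost every $x\in\partial K$, the normal $u$ is unique, $\partial K$ is twice differentiable in the sense of Aleksandrov, and the $k_i$ are its principal curvatures at $x$.

For $I\subset\{1,\ldots,n-1\}$, we put
$$a_I=\prod_{i\in I}\cos\theta_i\ \prod_{i\notin I}\sin\theta_i .$$

\subsection{Support measures}
The support measures $\Theta_j(K,-)$, $j=0,\ldots,n-1$, are the coefficients of the local Steiner formula. They are concentrated on $N$ and, for every Borel set $\eta\subset N$,
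\begin{equation}\label{Support}
\Theta_j(K,\eta)=\binom{n-1}{j}^{-1}\int_\eta\ \sum_{\vert I\vert=j}a_I\ d\HH^{n-1}.
\end{equation}
They depend weakly continuously on $K$ for the Hausdorff metric. If $K$ is a polytope, $\Theta_j(K,-)$ is concentrated on the pairs $(x,u)$ such that $x$ lies in the relative interior of a $j$-dimensional face. The images of $\Theta_j(K,-)$ under the projections $(x,u)\mapsto x$ and $(x,u)\mapsto u$ are the curvature measure $C_j(K,-)$ and the area measure $S_j(K,-)$. Their total mass is positive. For a ball of radius $R$, the area measure is $R^j$ times the Lebesgue measure of $S^{n-1}$.

\begin{theorem}[Aleksandrov, Fenchel and Jessen]\label{AFJ}
Let $j\in\{1,\ldots,n-1\}$. Two convex bodies with the same area measure $S_j$ are translates of each other.
\end{theorem}
\begin{proof}
See \cite{Schneider}, Section 8.1.
\end{proof}

\subsection{Means over a Grassmannian}
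Let $E$ be a Euclidean space with an orthonormal basis $(e_1,\ldots,e_{n-1})$. Let $a=(a_I)_{\vert I\vert=q}$ be any family of non-negative numbers. We denote by $A$ the endomorphism of $\bigwedge^qE$ defined by $Ae_I=a_Ie_I$, and we set
$$\bar a=\binom{n-1}{q}^{-1}\sum_{\vert I\vert=q}a_I, \qquad \Phi(a)=\int_{G_E^q}\vert A\xi_W\vert\, dW.$$
The function $\Phi$ is continuous and positively homogeneous of degree one.

\begin{lemma}\label{Algebra}
The following properties hold.
\begin{enumerate}
\item $\int_{G_E^q}\langle A\xi_W,\xi_W\rangle\, dW=\bar a$.
\item $\Phi(a)\ge\bar a$ and $\big(\sum_I\vert a_I-\bar a\vert\big)^2\le {\rm cst}\ \bar a\,(\Phi(a)-\bar a)$.
\item $\Phi(a)\le c_{n,q}\,\bar a$, with equality if and only if at most one $a_I$ is non-zero.
\end{enumerate}
\end{lemma}
\begin{proof}
We write $\xi=\xi_W=\sum_I\xi_Ie_I$. By invariance, the mean value of $\xi_I^2$ does not depend on $I$. Since $\sum_I\xi_I^2=1$, we get (1).

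The inequality $\Phi(a)\ge \bar a$ follows from (1) and $\vert A\xi\vert\ge\langle A\xi,\xi\rangle$. To refine it, consider the non-negative quadratic form
$$Q(a)=\int_{G_E^q}\big\vert A\xi-\langle A\xi,\xi\rangle\xi\big\vert^2\, dW,$$
which is defined for all real families $a$. It does not change when the same number is added to all the $a_I$. If $Q(a)=0$, then every $\xi_W$ is an eigenvector of $A$. The corresponding eigenvalue is a continuous function on the connected manifold $G_E^q$ and takes finitely many values. So it is constant and all the $a_I$ are equal. Hence $Q$ is positive definite modulo constant families, which gives
$$\Big(\sum_I\vert a_I-\bar a\vert\Big)^2\le {\rm cst}\ Q(a).$$
On the other hand, when the $a_I$ are non-negative,
$$\big\vert A\xi-\langle A\xi,\xi\rangle\xi\big\vert^2=\vert A\xi\vert^2-\langle A\xi,\xi\rangle^2\le 2\max_I a_I\cdot\big(\vert A\xi\vert-\langle A\xi,\xi\rangle\big).$$
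Integrating, we find $Q(a)\le 2\binom{n-1}{q}\,\bar a\,(\Phi(a)-\bar a)$. This proves (2).

The number $\vert\xi_I\vert$ is the volume of the projection on $W$ of the unit cube spanned by the $e_i$, $i\in I$. By Kubota's formula in $E$, its mean value is $\binom{n-1}{q}^{-1}c_{n,q}$. Therefore
\begin{equation}\label{Defect}
c_{n,q}\,\bar a-\Phi(a)=\int_{G_E^q}\Big[\sum_Ia_I\vert\xi_I\vert-\Big(\sum_Ia_I^2\xi_I^2\Big)^{1/2}\Big]\, dW.
\end{equation}
The integrand is non-negative, and it vanishes exactly when at most one of the products $a_I\xi_I$ is non-zero. For almost all $W$, none of the $\xi_I$ vanishes. This proves (3).
\end{proof}

From now on, at a regular point $(x,u)$ of $N$, we use this notation with $E=u^\perp$ and with the numbers $a_I$, $\vert I\vert=q$, of Subsection 2.1. Then $\bar a$ and $\Phi(a)$ are continuous symmetric functions of the angles $\theta_i$, so they are bounded measurable functions on $N$. By (\ref{Support}), $\bar a$ is the density of $\Theta_q(K,-)$ with respect to $\HH^{n-1}$.

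\section{Mean volume of shadow boundaries}
In this section, we express $\alpha_q(K)$ and $\beta_q(K)$ as integrals over $N$. Both $\Sigma_P$ and $\Delta_P$ are images of the same subset of $N$.

\begin{definition}
{\rm For $P\in G_n^{q+1}$, we set $N_P=\{(x,u)\in N\ \vert\ u\in P\}$. We define $\varphi:N_P\to\Sigma_P$ by $\varphi(x,u)=x$ and $\psi:N_P\to\Delta_P$ by $\psi(x,u)=\pi_P(x)$.}
\end{definition}

\begin{lemma}\label{Fibres}
The mappings $\varphi$ and $\psi$ are onto. Each of their fibres is either a single point or an infinite set.
\end{lemma}
\begin{proof}
A vector $u\in P$ is an outer normal to $K$ at $x\in K$ if and only if it is an outer normal to $\pi_P(K)$ at $\pi_P(x)$. For $y\in\Delta_P$, let $\nu(y)\subset P$ be the set of outer unit normals to $\pi_P(K)$ at $y$. It is non-empty. It is also connected, because $\pi_P(K)$ has interior points in $P$ and so its normal cones contain no line. We have
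$$\varphi^{-1}(x)=\{x\}\times\nu(\pi_P(x)), \qquad \psi^{-1}(y)=\big(K\cap\pi_P^{-1}(y)\big)\times\nu(y).$$
These sets are non-empty and connected.
\end{proof}

Let $r=n-1-q$. We parametrize $G_n^{q+1}$ by the $r$-tuples $w=(w_1,\ldots,w_r)$ of independent vectors of $\R^n$, by setting $P(w)=w_1^\perp\cap\cdots\cap w_r^\perp$. Let $(x,u)$ be a regular point of $N$ and let $w\in(u^\perp)^r$. We consider the linear mapping
$$L:T\to\R^r, \qquad L(\dot x,\dot u)=\big(\langle w_1,\dot u\rangle,\ldots,\langle w_r,\dot u\rangle\big),$$
and its Jacobian $J(x,u,w)=\det(LL^*)^{1/2}$.

\begin{lemma}\label{Slicing}
For almost all $w\in(\R^n)^r$, the set $N_{P(w)}$ is countably $\HH^q$-rectifiable, and $\HH^q$-almost every point of it is a regular point of $N$ at which $J\neq0$ and at which the approximate tangent space to $N_{P(w)}$ is $\ker L$. Moreover, for every non-negative Borel function $F$,
$$\int_{(\R^n)^r}\int_{N_{P(w)}}F(x,u,w)\, d\HH^q\, dw=\int_N\int_{(u^\perp)^r}F(x,u,w)\,J(x,u,w)\, dw\, d\HH^{n-1},$$
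where $dw$ denotes the Lebesgue measure on both sides.
\end{lemma}
\begin{proof}
Let $\mathcal E$ be the following set:
$$\mathcal E=\big\{(x,u,w)\in N\times(\R^n)^r\ \vert\ w\in(u^\perp)^r\big\}.$$
Using smooth local frames of $u^\perp$, we see that $\mathcal E$ is a Lipschitz manifold of dimension $(n-1)(r+1)=nr+q$, and that almost all its points lie above regular points of $N$. At such a point, its tangent space is the orthogonal sum of
$$V=\{0\}\times(u^\perp)^r \quad\hbox{and}\quad H=\big\{\big(\tau,-(L\tau)_1u,\ldots,-(L\tau)_ru\big)\ \vert\ \tau\in T\big\}.$$
Let $\ell_1,\ldots,\ell_r$ be the singular values of $L$ and let $D=\prod_j(1+\ell_j^2)^{1/2}$. The projection $\mathcal E\to N$ has Jacobian $1/D$. The projection $\mathcal E\to(\R^n)^r$ maps $V$ isometrically onto $(u^\perp)^r$, and it maps $H$ into the orthogonal complement $(\R u)^r$ with singular values $\ell_j(1+\ell_j^2)^{-1/2}$. So its Jacobian is $J/D$. Its fibre over $w$ is $N_{P(w)}\times\{w\}$.

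We apply the coarea theorem (\cite{Federer}, 3.2.22) to these two projections. It shows that $N_{P(w)}$ is countably $\HH^q$-rectifiable for almost all $w$, and that both sides of the stated equality are equal to the integral of $FJ/D$ over $\mathcal E$.

The same theorem shows that, for almost all $w$, the points of $N_{P(w)}$ that are not regular, or at which $J=0$, form a set of $\HH^q$-measure zero. At the other points, the tangent cone of $N_{P(w)}$ is contained in $\ker L$, which has dimension $q$. So $\ker L$ is the approximate tangent space at almost every point.
\end{proof}

Let $J\varphi$ and $J\psi$ be the $q$-dimensional Jacobians of the restrictions to $\ker L$ of the linear mappings $(\dot x,\dot u)\mapsto\dot x$ and $(\dot x,\dot u)\mapsto\pi_{P(w)}(\dot x)$.

\begin{lemma}\label{Jacobians}
Let $(x,u)$ be a regular point of $N$, let $w_1,\ldots,w_r$ be independent vectors of $u^\perp$ and let $W=P(w)\cap u^\perp$. If $J\neq0$, then
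$$J\cdot J\varphi=\vert w_1\wedge\cdots\wedge w_r\vert\ \vert A\xi_W\vert, \qquad J\cdot J\psi=\vert w_1\wedge\cdots\wedge w_r\vert\ \langle A\xi_W,\xi_W\rangle.$$
If $J=0$, then $A\xi_W=0$.
\end{lemma}
\begin{proof}
The $j$-th component of $L$ is the scalar product with the vector
$$\lambda_j=\sum_{i=1}^{n-1}\sin\theta_i\,\langle w_j,e_i\rangle\,\tau_i\in T.$$
Let $\zeta=*(\lambda_1\wedge\cdots\wedge\lambda_r)$, where $*$ is the Hodge operator of $T$. It is a simple $q$-vector of norm $J$, and it represents $\ker L$ when $J\ne0$. In the same way, the Hodge operator of $u^\perp$ gives
$$*(w_1\wedge\cdots\wedge w_r)=\pm\vert w_1\wedge\cdots\wedge w_r\vert\ \xi_W.$$
Write $\xi_W=\sum_I\xi_Ie_I$. The coordinates of $\lambda_j$ in the basis $(\tau_i)$ are those of $w_j$ in the basis $(e_i)$, multiplied by the numbers $\sin\theta_i$. Hence
$$\zeta=\pm\vert w_1\wedge\cdots\wedge w_r\vert\ \sum_{\vert I\vert=q}\Big(\prod_{i\notin I}\sin\theta_i\Big)\,\xi_I\,\tau_I.$$
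The mapping $(\dot x,\dot u)\mapsto\dot x$ sends $\tau_I$ to $\big(\prod_{i\in I}\cos\theta_i\big)e_I$. So it sends $\zeta$ to
$$\pm\vert w_1\wedge\cdots\wedge w_r\vert\ A\xi_W.$$
This proves the first equality and the last assertion. On $u^\perp$, the projection $\pi_{P(w)}$ coincides with the orthogonal projection on $W$. The latter sends $A\xi_W$ to $\langle A\xi_W,\xi_W\rangle\,\xi_W$. Since $A$ is positive semi-definite, we get the second equality.
\end{proof}

\begin{theorem}\label{Formula}
Let $K\subset\R^n$ be a convex body and let $q\in\{1,\ldots,n-2\}$. For every Borel set $U\subset\R^n$, we have
$$\int_{G_n^{q+1}}\HH^q(\Sigma_P\cap U)\, dP=\frac{s_q}{s_{n-1}}\int_{N\cap(U\times S^{n-1})}\Phi(a)\, d\HH^{n-1}.$$
Furthermore,
$$\beta_q(K)=\frac{s_q}{s_{n-1}}\int_N\Phi(a)\, d\HH^{n-1}, \qquad \alpha_q(K)=\frac{s_q}{s_{n-1}}\int_N\bar a\, d\HH^{n-1}.$$
\end{theorem}
\begin{proof}
Let $\gamma$ be the standard Gaussian density on $(\R^n)^r$. The image of $\gamma(w)dw$ under $w\mapsto P(w)$ is $dP$. On $(u^\perp)^r$, the measure $\vert w_1\wedge\cdots\wedge w_r\vert\,\gamma(w)\,dw$ is finite and invariant under the orthogonal group of $u^\perp$. So its image under $w\mapsto W$ is $\kappa\, dW$, where $\kappa>0$ depends only on $n$ and $q$.

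We apply Lemma \ref{Slicing} to $F=\gamma(w)\,{\bf 1}_U(x)\,J\varphi$, with $F=0$ where $J\varphi$ is not defined. By Lemma \ref{Jacobians}, we obtain
\begin{equation}\label{Mean}
\int_{G_n^{q+1}}\int_{N_P}{\bf 1}_U(x)\,J\varphi\ d\HH^q\, dP=\kappa\int_{N\cap(U\times S^{n-1})}\Phi(a)\, d\HH^{n-1}.
\end{equation}
By the area formula (\cite{Federer}, 3.2.20), for almost all $P$ the inner integral on the left is equal to
$$\int_{\Sigma_P\cap U}\#\varphi^{-1}(x)\, d\HH^q(x).$$
The right-hand side of (\ref{Mean}) is finite. So, for almost all $P$, the points $x\in\Sigma_P\cap U$ with an infinite fibre form a set of $\HH^q$-measure zero. By Lemma \ref{Fibres}, all the other fibres are single points. Hence the inner integral is $\HH^q(\Sigma_P\cap U)$, which is in particular a measurable function of $P$.

The same argument with $\psi$ in place of $\varphi$, together with Lemma \ref{Algebra} (1), gives
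$$\alpha_q(K)=\kappa\int_N\int_{G_{u^\perp}^q}\langle A\xi_W,\xi_W\rangle\, dW\, d\HH^{n-1}=\kappa\int_N\bar a\, d\HH^{n-1}.$$
For $K=B^n$, the left-hand side is $s_q$ and the last integral is $\Theta_q(B^n,N)=s_{n-1}$. Therefore $\kappa=s_q/s_{n-1}$.
\end{proof}

\begin{corollary}\label{Bounds}
For every convex body $K$ and every Borel set $U\subset\R^n$, we have
$$\frac{s_q}{s_{n-1}}\,C_q(K,U)\ \le\ \int_{G_n^{q+1}}\HH^q(\Sigma_P\cap U)\, dP\ \le\ c_{n,q}\,\frac{s_q}{s_{n-1}}\,C_q(K,U).$$
In particular, $\alpha_q(K)\le\beta_q(K)\le c_{n,q}\,\alpha_q(K)$.
\end{corollary}
\begin{proof}
By Lemma \ref{Algebra}, $\bar a\le\Phi(a)\le c_{n,q}\,\bar a$. We integrate these inequalities and use Theorem \ref{Formula} and (\ref{Support}).
\end{proof}

\section{Extremal bodies}
By Theorem \ref{Formula}, equality in Corollary \ref{Bounds} is a condition on the angles $\theta_i$ at almost every point of $N$. In this section, we translate it into a condition on $K$.

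We begin with the lower bound. It is attained when the $a_I$, $\vert I\vert=q$, are all equal almost everywhere. This does not say directly that the principal curvatures are equal, because all the $a_I$ may vanish at a point that is not umbilic. The following identity gets around this difficulty. For smooth bodies of positive curvature it is classical (compare \cite{Chern}).

\begin{lemma}\label{Stokes}
Let $t_i$ be the sum of the $a_I$ such that $\vert I\vert=q$ and $i\notin I$. For every smooth function $f$ on $S^{n-1}$, we have
$$\int_N\ \sum_{i=1}^{n-1}t_i\ \nabla^2f(u)(e_i,e_i)\ d\HH^{n-1}=0.$$
\end{lemma}
\begin{proof}
Let $Y=\nabla f$, viewed as a mapping from $S^{n-1}$ to $\R^n$. On $\R^n\times S^{n-1}$, we consider the $(n-2)$-form
$$\omega=\det\big(u,Y,\underbrace{dx,\ldots,dx}_{q},\underbrace{du,\ldots,du}_{n-2-q}\big),$$
where the entries are multiplied with the exterior product, in the order of the columns. We have
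$$d\omega=\det(du,Y,dx,\ldots,dx,du,\ldots,du)+\det(u,dY,dx,\ldots,dx,du,\ldots,du).$$
Let us evaluate it on $(\tau_1,\ldots,\tau_{n-1})$ at a regular point of $N$. The first term vanishes, because it is a sum of determinants of $n$ vectors of $u^\perp$. For the second term, we have $dx(\tau_i)=\cos\theta_i\,e_i$, $du(\tau_i)=\sin\theta_i\,e_i$ and
$$dY(\tau_i)=\sin\theta_i\sum_{j}\nabla^2f(e_i,e_j)\,e_j \quad\hbox{modulo }u.$$
When $\tau_i$ is inserted in $dY$, the other columns are $u$ and multiples of the $e_j$, $j\ne i$. So only the component of $dY(\tau_i)$ along $e_i$ contributes. Summing over all permutations, we get
$$d\omega(\tau_1,\ldots,\tau_{n-1})=q!\,(n-2-q)!\ \sum_{i=1}^{n-1}t_i\,\nabla^2f(e_i,e_i).$$
Since $N$ is a closed oriented Lipschitz manifold, Stokes' theorem gives $\int_Nd\omega=0$.
\end{proof}

\begin{proposition}\label{Stability}
For every convex body $K$ and every smooth function $f$ on $S^{n-1}$, we have
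$$\Big\vert\int_{S^{n-1}}\Delta f\ dS_q(K,-)\Big\vert\le{\rm cst}\ \Vert\nabla^2f\Vert_\infty\ \sqrt{\alpha_q(K)\,\big(\beta_q(K)-\alpha_q(K)\big)}.$$
\end{proposition}
\begin{proof}
Each $t_i$ is a sum of $\binom{n-2}{q}$ of the numbers $a_I$. Hence
$$\Big\vert t_i-\binom{n-2}{q}\bar a\Big\vert\le\sum_{\vert I\vert=q}\vert a_I-\bar a\vert.$$
Since $q\le n-2$, this binomial coefficient is not zero. By (\ref{Support}) and Lemma \ref{Stokes},
$$\Big\vert\int_{S^{n-1}}\Delta f\ dS_q(K,-)\Big\vert=\Big\vert\int_N\bar a\,\Delta f\ d\HH^{n-1}\Big\vert\le{\rm cst}\ \Vert\nabla^2f\Vert_\infty\int_N\sum_{\vert I\vert=q}\vert a_I-\bar a\vert\, d\HH^{n-1}.$$
By Lemma \ref{Algebra} (2), the last integrand is at most ${\rm cst}\,\sqrt{\bar a\,(\Phi(a)-\bar a)}$. We conclude with the Cauchy-Schwarz inequality and Theorem \ref{Formula}.
\end{proof}

\begin{theorem}\label{Min}
Let $K\subset\R^n$ be a convex body and let $q\in\{1,\ldots,n-2\}$. Then $\beta_q(K)=\alpha_q(K)$ if and only if $K$ is a ball.
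\end{theorem}
\begin{proof}
If $K$ is a ball, $\Sigma_P$ is a translate of $\Delta_P$ for every $P$. Conversely, assume that $\beta_q(K)=\alpha_q(K)$. By Proposition \ref{Stability}, every spherical harmonic of positive degree has zero integral with respect to $S_q(K,-)$. Since the spherical harmonics span a dense subspace of the continuous functions, $S_q(K,-)$ is a positive multiple of the Lebesgue measure. So it is the area measure of a ball, and $K$ is a ball by Theorem \ref{AFJ}.
\end{proof}

We turn to the upper bound.

\begin{theorem}\label{Max}
Let $K\subset\R^n$ be a convex body and let $q\in\{1,\ldots,n-2\}$. Then $\beta_q(K)=c_{n,q}\,\alpha_q(K)$ if and only if the measures $\Theta_{q-1}(K,-)$ and $\Theta_{q+1}(K,-)$ are mutually singular.
\end{theorem}
\begin{proof}
By Theorem \ref{Formula} and Lemma \ref{Algebra} (3), equality holds if and only if, at almost every point of $N$, at most one of the $a_I$ with $\vert I\vert=q$ is non-zero.

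At a regular point, let $I_0=\{i\ \vert\ \theta_i=0\}$ and $I_1=\{i\ \vert\ \theta_i<\frac{\pi}{2}\}$. For a set $I$ of any size, $a_I\neq0$ if and only if $I_0\subset I\subset I_1$. There are at least two such sets of size $q$ if and only if
$$\vert I_0\vert<q<\vert I_1\vert.$$
By (\ref{Support}), the density of $\Theta_j(K,-)$ is positive if and only if $\vert I_0\vert\le j\le\vert I_1\vert$. So the displayed condition holds exactly where the densities of $\Theta_{q-1}(K,-)$ and $\Theta_{q+1}(K,-)$ are both positive. This set has $\HH^{n-1}$-measure zero if and only if the two measures are mutually singular.
\end{proof}

For projections on hyperplanes, the gap in the upper bound depends only on the curvatures of $\partial K$ in the sense of Aleksandrov.

\begin{corollary}\label{Hyperplanes}
Let $K\subset\R^n$ be a convex body and let $k_1,\ldots,k_{n-1}$ be the principal curvatures of $\partial K$, defined almost everywhere. Then
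$$\frac{2b_{n-2}}{b_{n-1}}\,\alpha_{n-2}(K)-\beta_{n-2}(K)=\frac{1}{s_{n-1}}\int_{\partial K}\Psi(k_1,\ldots,k_{n-1})\, d\HH^{n-1},$$
where
$$\Psi(k_1,\ldots,k_{n-1})=\int_{S^{n-2}}\Big[\sum_ik_i\vert v_i\vert-\Big(\sum_ik_i^2v_i^2\Big)^{1/2}\Big]\, d\HH^{n-2}(v).$$
In particular, the upper bound is attained if and only if, at almost every point of $\partial K$, at most one principal curvature is non-zero.
\end{corollary}
\begin{proof}
Here $q=n-2$ and $c_{n,q}=2b_{n-2}/b_{n-1}$. If some $\theta_i$ is equal to $\frac\pi2$, then at most one $a_I$ is non-zero and (\ref{Defect}) vanishes. Otherwise, if $I$ is the complement of $\{i\}$, we have $a_I=k_i\prod_j\cos\theta_j$ and $\vert\xi_I\vert=\vert v_i\vert$, where $v$ is a unit normal to $W$ in $u^\perp$. So (\ref{Defect}) is equal to
$$\frac{1}{s_{n-2}}\,\Psi(k_1,\ldots,k_{n-1})\,\prod_j\cos\theta_j.$$
The last product is the Jacobian of the projection $N\to\partial K$, and almost every point of $\partial K$ has a single preimage. The equality follows from Theorem \ref{Formula} and the area formula. Finally, $\Psi$ vanishes exactly when at most one $k_i$ is non-zero.
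\end{proof}

\begin{remark}
{\rm In $\R^3$, this says that $\beta_1(K)=\frac4\pi\,\alpha_1(K)$ if and only if the Gauss curvature of $\partial K$ vanishes almost everywhere. The simplest example that is not a polytope is a circular cylinder of radius $1$ and height $h$, and it can be checked by hand. Almost every shadow boundary consists of two generators and two half-circles, so $\beta_1=2h+2\pi$. The mean perimeter of the shadows is $\alpha_1=\frac\pi2(h+\pi)$.}
\end{remark}

The space of convex bodies, with the Hausdorff metric, is a Baire space. Zamfirescu \cite{Zamfirescu} proved that the curvatures of most convex bodies vanish almost everywhere. With Corollary \ref{Hyperplanes}, this shows that most convex bodies are maximizers when $q=n-2$. The same is true for every $q$.

\begin{corollary}\label{Generic}
The convex bodies $K$ such that $\beta_q(K)=c_{n,q}\,\alpha_q(K)$ for all $q\in\{1,\ldots,n-2\}$ form a dense $G_\delta$ set. It contains all the polytopes, and it contains strictly convex bodies with a boundary of class $C^1$.
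\end{corollary}
\begin{proof}
Fix $q$ and set
$$m(K)=\inf_g\Big(\int g\ d\Theta_{q-1}(K,-)+\int(1-g)\ d\Theta_{q+1}(K,-)\Big),$$
where $g$ runs over the continuous functions from $\R^n\times S^{n-1}$ to $[0,1]$. By regularity of finite Borel measures, the infimum does not change if we allow Borel functions. So $m(K)$ is the integral over $N$ of the smaller of the two densities, and it vanishes if and only if the two measures are mutually singular.

By weak continuity of the support measures, $m$ is an infimum of continuous functions of $K$. Hence it is upper semicontinuous and $\{m=0\}$ is a $G_\delta$ set. By Subsection 2.2, this set contains the polytopes, so it is dense. We apply Theorem \ref{Max} and take the intersection over $q$. The last assertion follows from Klee's theorem \cite{Klee} that most convex bodies are strictly convex and of class $C^1$.
\end{proof}

Finally, there is no gap between the two extreme values.

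\begin{corollary}
The set of values of $\beta_q/\alpha_q$ on the convex bodies of $\R^n$ is the interval $[1,c_{n,q}]$.
\end{corollary}
\begin{proof}
Let $K$ be a polytope and let $t\ge0$. The mapping $(x,u)\mapsto(x+tu,u)$ is a bi-Lipschitz homeomorphism from $N(K)$ onto $N(K+tB^n)$. It sends the $\tau_i$ to the orthogonal vectors $\big((\cos\theta_i+t\sin\theta_i)e_i,\ \sin\theta_i\,e_i\big)$. By the area formula and the homogeneity of $\Phi$, the numbers $\alpha_q(K+tB^n)$ and $\beta_q(K+tB^n)$ are given by the integrals over $N(K)$ of Theorem \ref{Formula}, with $a_I$ replaced by
$$a_I(t)=\prod_{i\in I}(\cos\theta_i+t\sin\theta_i)\ \prod_{i\notin I}\sin\theta_i.$$
So their ratio is a continuous function of $t$, and it is equal to $c_{n,q}$ at $t=0$. When $t\to\infty$, $t^{-q}a_I(t)$ converges uniformly to $\prod_i\sin\theta_i$. This limit does not depend on $I$, and its integral is $\Theta_0(K,N)=s_{n-1}>0$. Hence the ratio tends to $1$. It therefore takes every value in $(1,c_{n,q}]$, and the value $1$ is taken by balls. There are no other values by Corollary \ref{Bounds}.
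\end{proof}

\begin{thebibliography}{99}

\bibitem{Chern} S.-S. Chern, Integral formulas for hypersurfaces in Euclidean space and their applications to uniqueness theorems, {\it J. Math. Mech.} {\bf 8} (1959), 947--955.

\bibitem{ELR} G. Ewald, D. G. Larman and C. A. Rogers, The directions of the line segments and of the $r$-dimensional balls on the boundary of a convex body in Euclidean space, {\it Mathematika} {\bf 17} (1970), 1--20.

\bibitem{Federer} H. Federer, {\it Geometric measure theory}, Springer, 1969.

\bibitem{GruberSorger} P. M. Gruber and H. Sorger, Shadow boundaries of typical convex bodies. Measure properties, {\it Mathematika} {\bf 36} (1989), 142--152.

\bibitem{Hug} D. Hug, Generalized curvature measures and singularities of sets with positive reach, {\it Forum Math.} {\bf 10} (1998), 699--728.

\bibitem{HugTurkWeil} D. Hug, I. T\"urk and W. Weil, Flag measures for convex bodies, in {\it Asymptotic geometric analysis}, Fields Inst. Commun. {\bf 68}, Springer, 2013, 145--187.

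\bibitem{Jottrand} L. Jottrand, {\it Shadow boundaries of convex bodies}, Ph.D. thesis, University College London, 2013.

\bibitem{Klee} V. Klee, Some new results on smoothness and rotundity in normed linear spaces, {\it Math. Ann.} {\bf 139} (1959), 51--63.

\bibitem{LangevinShifrin} R. Langevin and T. Shifrin, Polar varieties and integral geometry, {\it Amer. J. Math.} {\bf 104} (1982), 553--605.

\bibitem{Martini} H. Martini, Shadow-boundaries of convex bodies, {\it Discrete Math.} {\bf 155} (1996), 161--172.

\bibitem{RotherZahle} W. Rother and M. Z\"ahle, Absolute curvature measures II, {\it Geom. Dedicata} {\bf 41} (1992), 229--240.

\bibitem{Schneider} R. Schneider, {\it Convex bodies: the Brunn-Minkowski theory}, second edition, Cambridge University Press, 2014.

\bibitem{Steenaerts} P. Steenaerts, Mittlere Schattengrenzenl\"ange konvexer K\"orper, {\it Results Math.} {\bf 8} (1985), 54--77.

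\bibitem{Zahle} M. Z\"ahle, Integral and current representation of Federer's curvature measures, {\it Arch. Math.} {\bf 46} (1986), 557--567.

\bibitem{Zalgaller} V. A. Zalgaller, $k$-dimensional directions singular for a convex body $F$ in $\R^n$, {\it Zap. Nau\v{c}n. Sem. LOMI} {\bf 27} (1972), 67--72.

\bibitem{Zamfirescu} T. Zamfirescu, The curvature of most convex surfaces vanishes almost everywhere, {\it Math. Z.} {\bf 174} (1980), 135--139.

\end{thebibliography}

\end{document}
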